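\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ct}{\mathcal{C}_c^\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}

\title{Existence, uniqueness and spontaneous generation for\\
critical growth-fragmentation equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

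\begin{document}
\maketitle

\begin{abstract}
Bertoin and Watson showed that the critical growth-fragmentation equation is well posed when its rates are homogeneous, and that otherwise, under Malthusian hypotheses, it has global solutions, some of which start from zero. We give a short proof of these results, moment formulas included, from textbook facts about L\'evy processes. Existence comes from stopping a bounded martingale. Uniqueness, among all locally finite solutions, comes from the symmetry between the steps of a random walk. Spontaneous generation is checked by one differentiation, which is the same for both signs of the index and needs a weaker hypothesis than before. No result on self-similar Markov processes or their entrance laws is used.

\medskip\noindent
\emph{Keywords:} growth-fragmentation equation; L\'evy process; exponential functional; exchangeability.

\noindent
\emph{Mathematics Subject Classification:} 35Q92; 45K05, 60G18, 60G51.
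\end{abstract}

\section{Introduction}

Growth-fragmentation equations govern the distribution of sizes in a population whose members grow continuously and divide from time to time. In the critical case, studied by Doumic and Escobedo \cite{DE}, the relative speed of growth and the rate of division are proportional to the same power $x^\alpha$ of the size. Bertoin and Watson \cite{BW} considered the general operator of this type,
\[
 \Lc_\alpha f(x)=x^\alpha\biggl(ax^2f''(x)+bxf'(x)
 +\int\bigl(f(yx)+f((1-y)x)-f(x)+(1-y)xf'(x)\bigr)K(\dd y)\biggr).
\]
Here $\alpha,b\in\R$, $a\ge0$, and $K$ is a measure on $[1/2,1)$ with $\int(1-y)^2K(\dd y)<\infty$.

Write $\Ct$ for the smooth functions with compact support in $(0,\infty)$, and $\ip{\mu}{f}=\int f\,\dd\mu$. Following \cite{BW}, we call a family $(\mu_t)_{t\ge0}$ of locally finite positive measures on $(0,\infty)$ a \emph{solution} if
\begin{equation}\label{e:GF}
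 \ip{\mu_t}{f}=\ip{\mu_0}{f}+\int_0^t\ip{\mu_s}{\Lc_\alpha f}\,\dd s,
 \qquad t\ge0,\quad f\in\Ct,
\end{equation}
the integrand being defined almost everywhere and locally integrable. A solution is vaguely continuous, so the mass it gives to a compact set is locally bounded in time. Nothing is assumed about its total mass.

The power functions $h_q(x)=x^q$ satisfy $\Lc_\alpha h_q=\kappa(q)h_{q+\alpha}$, where
\[
 \kappa(q)=aq^2+(b-a)q+\int\bigl(y^q+(1-y)^q-1+q(1-y)\bigr)K(\dd y)\in(-\infty,\infty],\qquad q\ge0.
\]
When $\alpha\ne0$ we leave aside, as is done in \cite[\S4]{BW}, the case where $\kappa$ is non-increasing. That case is the pure fragmentation equation, for which see Haas \cite{Haas}. The Malthusian hypotheses of \cite{BW} are:
\begin{itemize}
 \item[$(M_+)$] $\kappa$ takes a negative value.
 \item[$(M_-)$] $\kappa$ has two roots $0\le\omega_-<\omega_+$, and $\kappa(\omega_--\varepsilon)<\infty$ for some $\varepsilon>0$.
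\end{itemize}
Our purpose is to give a simpler proof of the main results of \cite{BW}, which are as follows.
\begin{itemize}
 \item When $\alpha=0$, exactly one solution starts from $\delta_1$ (Theorem~\ref{t:hom}).
 \item When $\alpha<0$ and $(M_+)$ holds, there is a solution starting from $\delta_1$ and a non-zero solution starting from $0$, so uniqueness is lost (Corollary~\ref{c:ss}). Both are characterised by explicit moments (Theorem~\ref{t:mom}).
 \item When $\alpha>0$, there is a solution starting from $\delta_1$ under $(M_+)$, and a non-zero solution starting from $0$ under $(M_-)$ (Corollary~\ref{c:ss}).
\end{itemize}
It will turn out that the condition $\kappa(\omega_--\varepsilon)<\infty$ can be dropped. We do not revisit the complements in \cite{BW} on asymptotic behaviour and on particle systems.

\medskip
We keep the starting point of \cite{BW}: conjugating $\Lc_0$ by a power function produces the generator of an exponential L\'evy process, and Lamperti's time change \cite{Lamp} accounts for the factor $x^\alpha$. From there, the proof in \cite{BW} for $\alpha\neq0$ draws on the theory of self-similar Markov processes. For $\alpha<0$ it rests on the moment theorem of Bertoin and Yor \cite{BYm}, followed by a passage from power functions to test functions. For $\alpha>0$ it uses their theorem on entrance from the boundary \cite{BYe}, together with estimates for the moments of exponential functionals.

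None of these results is needed below. For the solution from $\delta_1$, we stop a martingale of the L\'evy process and observe that it is bounded. For the solution from $0$, we write down a formula and differentiate it. The delicate point, which is the behaviour as $t\to0$, is avoided by integrating the derivative from $t=\infty$.

The formula in question is known. It is the entrance law found in \cite{BYe}, which Rivero \cite[Theorem 2]{Riv} constructed without a first moment assumption by means of Kuznetsov measures. The identity that we use to differentiate it goes back to Carmona, Petit and Yor \cite{CPY}; see Bertoin \cite{BeOU} for the role of the underlying stationary process in the self-similar theory. The two moment recursions are those of \cite{BYm,CPY}, and the resulting formulas have recently been extended by Chaumont, Le\.zaj and Palmowski \cite{CLP}. We prove each of these identities where it is needed.

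For $\alpha=0$, uniqueness is obtained in \cite{BW} by adapting the resolvent argument of \cite[Proposition 4.9.18]{EK}. Such an argument calls for some control of the mass near $0$ and $\infty$, which is not part of the definition of a solution. The statement is thus akin to Widder's theorem on positive temperatures \cite{Wid}, which was extended to classes of symmetric L\'evy operators in \cite{GQSV} through heat kernel estimates. Our proof needs no estimate. We reduce to a convolution equation by stopping at an exit time, as Grzywny and Kwa\'snicki \cite{GK} do for harmonic functions. Where they appeal to Deny's representation theorem, a few lines of symmetry suffice for us. The use of exchangeability for convolution equations appears in Alzaid, Rao and Shanbhag \cite{ARS}, and the derivation of Widder's theorem from group invariance in Kor\'anyi and Taylor \cite{KT}.

\medskip
Section~\ref{s:levy} introduces the L\'evy process and constructs all the solutions starting from $\delta_1$. Section~\ref{s:hom} proves uniqueness for $\alpha=0$. Section~\ref{s:ss}, which can be read independently of Section~\ref{s:hom}, deals with $\alpha\ne0$.

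\section{L\'evy processes and the growth-fragmentation equation}\label{s:levy}

Since $y^q-1+q(1-y)=O((1-y)^2)$, the convex function $\kappa$ is finite exactly when $\int(1-y)^qK(\dd y)<\infty$. Its domain $\dom\kappa$ is therefore a half-line containing $[2,\infty)$. On this domain, $\kappa'\in[-\infty,\infty)$ denotes the right derivative. Given $\omega\in\dom\kappa$, set
\[
 \A g=h_{-\omega}\,\Lc_0(h_\omega g)-\kappa(\omega)g.
\]
Like $\Lc_0$, this operator commutes with dilations: $\A(g(x\,\cdot))=(\A g)(x\,\cdot)$.

\begin{lem}\label{l:levy}\mbox{}
\begin{enumerate}[(i)]
 \item For $g\in\Ct$, the function $\A g$ is bounded and vanishes near $0$. It is integrable with respect to $\dd x/x$, with integral zero. If $g\ge0$, then $\A g\ge0$ outside the support of $g$.
 \item There is a L\'evy process $\xi$ such that $Y=\e^{\xi}$ satisfies
 \[
  \E[Y_s^q]=\e^{s(\kappa(\omega+q)-\kappa(\omega))}\quad(q\ge0),
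  \qquad \lim_{s\to\infty}s^{-1}\log Y_s=\kappa'(\omega)\quad\text{a.s.},
 \]
 and $g(Y_s)-\int_0^s\A g(Y_r)\,\dd r$ is a martingale for $g\in\Ct$ and for $g=h_q$, $q\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Expanding the definition gives
\begin{multline*}
 \A g(x)=ax^2g''(x)+(b+2a\omega)xg'(x)\\
 +\int\Bigl(y^\omega\bigl(g(yx)-g(x)\bigr)+(1-y)^\omega\bigl(g((1-y)x)-g(x)\bigr)+(1-y)xg'(x)\Bigr)K(\dd y).
\end{multline*}
Let $\Pi$ be the image of $y^\omega K(\dd y)$ under $\log y$, plus the image of the finite measure $(1-y)^\omega K(\dd y)$ under $\log(1-y)$. It is carried by $(-\infty,0)$ and integrates $1\wedge u^2$. As $1-y+y^\omega\log y=O((1-y)^2)$, there is a constant $c\in\R$ such that, with $\varphi(z)=g(\e^z)$,
\begin{equation}\label{e:gen}
 \A g(\e^z)=a\varphi''(z)+c\varphi'(z)+\int\bigl(\varphi(z+u)-\varphi(z)-u\mathbf 1_{\{u>-1\}}\varphi'(z)\bigr)\Pi(\dd u).
\end{equation}

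(i) Viewed as a function of $z$, the integrand in \eqref{e:gen} has Lebesgue integral zero. By Taylor's formula, its norms in $L^1(\R)$ and $L^\infty(\R)$ are $O(1\wedge u^2)$. This gives boundedness and the claims about the integral. Outside the support of $\varphi$, formula \eqref{e:gen} reduces to $\int_{(-\infty,0)}\varphi(z+u)\Pi(\dd u)$, which gives the other two claims.

(ii) The right-hand side of \eqref{e:gen} is the generator of a L\'evy process $\xi$ with no positive jumps \cite[Theorem 31.5]{Sato}, whence the martingale for $g\in\Ct$. Taking $\varphi(z)=\e^{qz}$ and $z=0$ in \eqref{e:gen} yields the L\'evy--Khintchine formula for $\log\E[\e^{q\xi_1}]$ \cite[Theorem 25.17]{Sato}, and $\A h_q=(\kappa(\omega+q)-\kappa(\omega))h_q$. This gives the moments and, by independence of the increments, the martingale for $g=h_q$. Differentiating at $q=0+$ shows that $\E[\xi_1]=\kappa'(\omega)$, and $\xi_s/s\to\E[\xi_1]$ by the law of large numbers \cite[Theorem 36.5]{Sato}.
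\end{proof}

Let $T(s)=\int_0^sY_r^{-\alpha}\,\dd r$, and let $S$ be its inverse, with $S(t)=\infty$ for $t\ge T(\infty)$. Each $S(t)$ is a stopping time. Put $Z_s=\e^{s\kappa(\omega)}Y_s^{-\omega}$ and define measures $\mu_t$ by
\begin{equation}\label{e:mu}
 \ip{\mu_t}{f}=\E\bigl[Z_{S(t)}f(Y_{S(t)});\,S(t)<\infty\bigr].
\end{equation}

\begin{lem}\label{l:exist}
The family \eqref{e:mu} is a solution with $\mu_0=\delta_1$ in each of the following cases:
\[
 \text{\upshape(a) }\alpha=0;\qquad
 \text{\upshape(b) }\kappa(\omega)<0;\qquad
 \text{\upshape(c) }\alpha<0,\ \kappa(\omega)=0\text{ and }\kappa'(\omega)>0.
\]
\end{lem}

\begin{proof}
Let $f=h_\omega g\in\Ct$. By Lemma~\ref{l:levy}(ii) and integration by parts,
\[
 N_s=Z_sf(Y_s)-\int_0^sZ_r\Lc_0f(Y_r)\,\dd r
 =\e^{s\kappa(\omega)}g(Y_s)-\int_0^s\e^{r\kappa(\omega)}\bigl(\A g+\kappa(\omega)g\bigr)(Y_r)\,\dd r
\]
is a martingale. Up to time $S(t)$, both the first term and the integral of the modulus of the integrand are bounded by a constant. In case (a), this is because $S(t)=t$. In case (b), it is due to the exponential factor, which also makes the first term tend to $0$ as $s\to\infty$. In case (c), Lemma~\ref{l:levy}(i) gives $|\A g|\le Ch_{-\alpha}$, so the integral is at most $Ct$; here $S(t)<\infty$ a.s., because $Y_s\to\infty$.

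Thus $\mu_t$ is locally finite, and optional stopping gives
\[
 \ip{\mu_t}{f}-f(1)=\E\int_0^{S(t)}Z_r\Lc_0f(Y_r)\,\dd r=\int_0^t\ip{\mu_u}{\Lc_\alpha f}\,\dd u.
\]
The last step is the substitution $u=T(r)$, $\dd r=Y_r^\alpha\,\dd u$, followed by Fubini's theorem.
\end{proof}

\begin{rem}
In case (b), equation \eqref{e:GF} also holds for $f=h_q$ whenever $q\ge\omega$ and $\kappa(q)<0$, as found in \cite[\S4.2]{BW}. Indeed, $N$ is still a martingale. If we stop it at $S(t)\wedge n$, the event $\{S(t)>n\}$ contributes at most $\E[Z_nY_n^q]=\e^{n\kappa(q)}\to0$ to the mean of the first term, and the remaining terms converge monotonically.
\end{rem}

\section{The homogeneous case}\label{s:hom}

In this section $\alpha=0$ and $\omega=2$. Let $(\mu_t)_{t\ge0}$ now be an arbitrary solution with $\mu_0=\delta_1$. By the product rule, the measures $\rho_t=\e^{-t\kappa(2)}h_2\mu_t$ satisfy
\begin{equation}\label{e:rho}
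 \ip{\rho_t}{g}=g(1)+\int_0^t\ip{\rho_s}{\A g}\,\dd s,\qquad g\in\Ct.
\end{equation}
Fix $g\in\Ct$ with $g\ge0$, and introduce the non-negative, locally bounded functions
\[
 w(t,x)=\ip{\rho_t}{g(x\,\cdot)},\qquad W(t,x)=\int_0^tw(s,x)\,\dd s,\qquad t\ge0,\ x>0.
\]
We set $W(t,x)=0$ for $t<0$. Our first step is a renewal equation for $W$. It involves the stopping time
\[
 \tau=1\wedge\inf\{r\ge0:Y_r\notin[1/2,2]\},
\]
which is strictly positive because $Y$ is right-continuous.

\begin{lem}\label{l:renew}
For all $t\ge0$ and $x>0$,
\[
 W(t,x)=\E\int_0^{\tau\wedge t}g(xY_r)\,\dd r+\E\bigl[W(t-\tau,xY_\tau)\bigr].
\]
\end{lem}

\begin{proof}
As in the usual duality argument \cite[\S4.4]{EK}, we compute in two ways the quantity
\[
 D=\E\int_0^{\tau\wedge t}\dd r\int_0^{t-r}\dd s\int\rho_s(\dd z)\,\A g(xzY_r).
\]
By Lemma~\ref{l:levy}(i), for $r<\tau$ the negative part of the integrand is bounded and vanishes for $z$ outside a fixed compact set. It is therefore integrable, and we may integrate in any order.

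Integrating first in $z$ and $s$, and applying \eqref{e:rho} to a dilation of $g$, we get
\[
 D=\E\int_0^{\tau\wedge t}w(t-r,xY_r)\,\dd r-\E\int_0^{\tau\wedge t}g(xY_r)\,\dd r.
\]
On the other hand, $\E\int_0^{\tau\wedge(t-s)}\A g(xzY_r)\,\dd r=\E[g(xzY_{\tau\wedge(t-s)})]-g(xz)$ by optional stopping. Hence
\begin{align*}
 D&=\E\int_0^tw(s,xY_{\tau\wedge(t-s)})\,\dd s-W(t,x)\\
 &=\E\bigl[W(t-\tau,xY_\tau)\bigr]+\E\int_0^{\tau\wedge t}w(t-r,xY_r)\,\dd r-W(t,x),
\end{align*}
where we have split the integral at $s=(t-\tau)^+$. The term common to both expressions is finite, since $w$ is locally bounded, and we cancel it.
\end{proof}

For measurable $F\colon\R\times(0,\infty)\to[0,\infty)$, write $PF(t,x)=\E[F(t-\tau,xY_\tau)]$. The next lemma allows us to iterate the renewal equation without knowing how $W$ grows in $x$.

\begin{lem}\label{l:exch}
If $PF\le F$, and $F(t,x)=0$ whenever $t\le0$, then $P^nF\to0$ pointwise.
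\end{lem}

\begin{proof}
Fix $t,x>0$. Let $(\tau_i,V_i)_{i\ge1}$ be independent copies of $(\tau,Y_\tau)$, and set
\[
 F_n=F(t-\tau_1-\dots-\tau_n,\ xV_1\cdots V_n).
\]
If $F_n>0$, then $\tau_1+\dots+\tau_n<t$, so at least half of $\tau_1,\dots,\tau_n$ are at most $2t/n$. Since $F_n$ is a symmetric function of the $n$ steps,
\[
 P^nF(t,x)=\E[F_n]\le\frac2n\sum_{i=1}^n\E[F_n;\,\tau_i\le2t/n]
 =2\,\E[F_n;\,\tau_1\le2t/n]\le2\,\E[F_1;\,\tau_1\le2t/n].
\]
The last inequality follows by conditioning on the first step and using $P^{n-1}F\le F$. The right-hand side tends to $0$, because $\E[F_1]\le F(t,x)<\infty$ and $\tau_1>0$.
\end{proof}

\begin{thm}\label{t:hom}
For $\alpha=0$, there is exactly one solution of \eqref{e:GF} with $\mu_0=\delta_1$. It is
\[
 \mu_t(\dd x)=\e^{t\kappa(2)}x^{-2}\,\P(Y_t\in\dd x),
\]
where $\log Y$ is the L\'evy process with Laplace exponent $\kappa(2+\cdot)-\kappa(2)$.
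\end{thm}

\begin{proof}
This family is a solution by Lemma~\ref{l:exist}(a). For an arbitrary solution, Lemma~\ref{l:renew} reads $W=U+PW$, where the function $U\ge0$ (taken to be $0$ for $t<0$) does not depend on the solution. Then $W=\sum_{k<n}P^kU+P^nW$, and Lemma~\ref{l:exch} gives $W=\sum_{k\ge0}P^kU$. So $\ip{\rho_t}{g}=\partial_tW(t,1)$, for $t>0$, is the same for all solutions. Since $g\ge0$ in $\Ct$ is arbitrary, this determines $\mu_t$.
\end{proof}

\section{The self-similar case}\label{s:ss}

From now on $\alpha\ne0$, and $\omega\in\dom\kappa$ is assumed to satisfy
\begin{equation}\label{e:root}
 \kappa(\omega)=0\qquad\text{and}\qquad\alpha\kappa'(\omega)<0,
\end{equation}
the value $\kappa'(\omega)=-\infty$ being allowed. By Lemma~\ref{l:levy}(ii), $Y_s^\alpha$ decays at least exponentially fast, so
\[
 I=\int_0^\infty Y_r^\alpha\,\dd r\qquad\text{and}\qquad R=I^{1/\alpha}
\]
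belong to $(0,\infty)$ almost surely. As $\xi$ has independent and stationary increments, we have for each $s\ge 0$
\begin{equation}\label{e:split}
 I_s\coloneqq\int_s^\infty Y_r^\alpha\,\dd r=Y_s^\alpha J_s,
\end{equation}
where $J_s$ has the law of $I$ and is independent of $(Y_r)_{r\le s}$.

\subsection{Spontaneous generation}

We need one fact about the law of $R$, namely the stationarity equation of \cite{CPY}.

\begin{lem}\label{l:stat}
For every $g\in\Ct$, we have $\E\bigl[\A g(R)+\alpha^{-1}R^{1-\alpha}g'(R)\bigr]=0$.
\end{lem}

\begin{proof}
Let $I'$ be a copy of $I$ independent of $Y$, and put $R_s=Y_s\,(I'+T(s))^{1/\alpha}$. For fixed $s$, the reversed process $(\xi_s-\xi_{(s-r)-})_{0\le r\le s}$ has the law of $(\xi_r)_{0\le r\le s}$ \cite[Lemma II.2]{BeLP}. Together with \eqref{e:split}, this gives
\[
 R_s^\alpha=Y_s^\alpha I'+\int_0^s(Y_s/Y_r)^\alpha\,\dd r
 \ \overset{\mathrm d}{=}\ Y_s^\alpha I'+\int_0^sY_r^\alpha\,\dd r\ \overset{\mathrm d}{=}\ I.
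\]
So $R_s$ has the law of $R$ for every $s$. Moreover, $\log R_s=\log R_0+\xi_s+\alpha^{-1}\int_0^sR_r^{-\alpha}\,\dd r$. By It\^o's formula and \eqref{e:gen}, the process
\[
 g(R_s)-g(R_0)-\int_0^s\bigl(\A g(R_r)+\alpha^{-1}R_r^{1-\alpha}g'(R_r)\bigr)\,\dd r
\]
is a local martingale. It is bounded for $s\le1$, and we take its expectation at $s=1$.
\end{proof}

\begin{thm}\label{t:zero}
Assume \eqref{e:root}. Let $\gamma_0=0$ and
\[
 \gamma_t(\dd x)=t^{-1}x^{-\omega-\alpha}\,\P\bigl(t^{-1/\alpha}R\in\dd x\bigr),\qquad t>0.
\]
Then $(\gamma_t)_{t\ge0}$ is a solution of \eqref{e:GF}, and $\gamma_t\ne0$ for every $t>0$.
\end{thm}

\begin{proof}
For $t>0$, the measure $\gamma_t$ is clearly locally finite and non-zero. Take $f=h_\omega g\in\Ct$, so that $\Lc_\alpha f=h_{\omega+\alpha}\A g$, and write $g_t(x)=g(t^{-1/\alpha}x)$. Then
\begin{equation}\label{e:gamma}
 \ip{\gamma_t}{h_\omega g}=\E\bigl[R^{-\alpha}g_t(R)\bigr].
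\end{equation}
Locally in $t>0$, the functions $g_t$ are supported in a common compact set, so we may differentiate under the expectation. Using $\partial_tg_t(x)=-(\alpha t)^{-1}xg_t'(x)$ and Lemma~\ref{l:stat}, we find
\[
 \partial_t\ip{\gamma_t}{f}
 =-t^{-1}\E\bigl[\alpha^{-1}R^{1-\alpha}g_t'(R)\bigr]
 =t^{-1}\E\bigl[(\A g)(t^{-1/\alpha}R)\bigr]
 =\ip{\gamma_t}{\Lc_\alpha f}.
\]
The substitution $x=s^{-1/\alpha}R$ and Lemma~\ref{l:levy}(i) show that
\[
 \int_0^\infty\ip{\gamma_s}{\Lc_\alpha f}\,\dd s
 =\E\int_0^\infty(\A g)(s^{-1/\alpha}R)\,\frac{\dd s}{s}
 =|\alpha|\int_0^\infty\A g(x)\,\frac{\dd x}{x}=0,
\]
all the integrals being absolutely convergent. Finally, $|\ip{\gamma_t}{f}|\le t^{-1}\sup|h_{-\alpha}g|$ tends to $0$ as $t\to\infty$. Therefore
\[
 \ip{\gamma_t}{f}=-\int_t^\infty\ip{\gamma_s}{\Lc_\alpha f}\,\dd s=\int_0^t\ip{\gamma_s}{\Lc_\alpha f}\,\dd s.\qedhere
\]
\end{proof}

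It remains to relate \eqref{e:root} to the Malthusian hypotheses. Since we have excluded non-increasing $\kappa$, convexity gives $\kappa(q)\to\infty$ as $q\to\infty$. Under $(M_+)$, there is thus a unique root $\omega_+$ with $\kappa'(\omega_+)>0$. Next, $\kappa$ is strictly convex on its domain unless $a=0$ and $K=0$, in which case $\kappa(q)=bq$ with $b>0$. So if $\kappa$ has two roots $\omega_-<\omega_+$, it is negative between them; then $(M_+)$ holds and $\kappa'(\omega_-)<0$.

\begin{cor}\label{c:ss}
Let $\alpha\ne0$ and assume $(M_+)$.
\begin{enumerate}[(i)]
 \item There is a solution starting from $\delta_1$.
 \item If $\alpha<0$, or if $\alpha>0$ and $\kappa$ has two roots (in particular under $(M_-)$), there is a solution starting from $0$ which is non-zero at all positive times. Infinitely many solutions then start from $\delta_1$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Lemma~\ref{l:exist}(b). For (ii), apply Theorem~\ref{t:zero} with $\omega=\omega_+$ if $\alpha<0$, and with $\omega=\omega_-$ if $\alpha>0$. Any positive multiple of $(\gamma_t)_{t\ge0}$ may be added to the solution in (i).
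\end{proof}

\subsection{Moments in the case \texorpdfstring{$\alpha<0$}{alpha < 0}}

We finish by identifying our solutions with those described through their moments in \cite[\S4.1]{BW}.

\begin{thm}\label{t:mom}
Let $\alpha<0$, assume $(M_+)$, and take $\omega=\omega_+$. Write $\kappa_k=\kappa(\omega_+-k\alpha)$, which is positive for $k\ge1$, and let empty products equal $1$.
\begin{enumerate}[(i)]
 \item The measures \eqref{e:mu} form a solution starting from $\delta_1$. For $t\ge0$, $\mu_t$ is the only measure on $(0,\infty)$ such that
 \[
  \ip{\mu_t}{h_{\omega_+-k\alpha}}=\sum_{\ell=0}^k\kappa_k\kappa_{k-1}\cdots\kappa_{k-\ell+1}\,\frac{t^\ell}{\ell!},\qquad k=0,1,2,\dots
 \]
 \item We have $\E[I^{-1}]<\infty$, and the measures $\bar\gamma_t=\gamma_t/\E[I^{-1}]$ form a solution starting from $0$. For $t>0$, $\bar\gamma_t$ is the only measure on $(0,\infty)$ such that
 \[
  \ip{\bar\gamma_t}{h_{\omega_+-k\alpha}}=\kappa_1\cdots\kappa_k\,\frac{t^k}{k!},\qquad k=0,1,2,\dots
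 \]
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{l:exist}(c) and Theorem~\ref{t:zero} show that $(\mu_t)$ and $(\gamma_t)$ are solutions. We compute their moments, and then check that these are determining.

(i) Let $m_k(t)=\ip{\mu_t}{h_{\omega_+-k\alpha}}=\E[Y_{S(t)}^{-k\alpha}]$. Since $S(t)<\infty$ a.s., we have $m_0=1$. For $k\ge1$, stop the martingale of Lemma~\ref{l:levy}(ii) with $g=h_{-k\alpha}$ at $S(t)\wedge n$. This gives
\[
 \E\bigl[Y_{S(t)\wedge n}^{-k\alpha}\bigr]=1+\kappa_k\,\E\int_0^{S(t)\wedge n}Y_r^{-k\alpha}\,\dd r
 \ \uparrow\ 1+\kappa_k\int_0^tm_{k-1}(u)\,\dd u\qquad(n\to\infty).
\]
By Fatou's lemma and induction, each $m_k$ is locally bounded, so all these limits are finite. Finiteness for $k+1$ makes the variables $Y_{S(t)\wedge n}^{-k\alpha}$ uniformly integrable. Hence $m_k(t)=1+\kappa_k\int_0^tm_{k-1}(u)\,\dd u$, and the formula follows by induction.

(ii) By Jensen's inequality, $I^{-1}\le\bigl(\int_0^1Y_r^\alpha\,\dd r\bigr)^{-1}\le\int_0^1Y_r^{-\alpha}\,\dd r$, which has finite mean. For $k\ge1$, integrating the derivative of $s\mapsto I_s^{-k}$ over $[0,1]$ and using \eqref{e:split}, we get
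\[
 Y_1^{-k\alpha}J_1^{-k}=I^{-k}+k\int_0^1Y_s^{-k\alpha}J_s^{-k-1}\,\dd s.
\]
Taking expectations gives $\e^{\kappa_k}\E[I^{-k}]=\E[I^{-k}]+k\,\E[I^{-k-1}]\,(\e^{\kappa_k}-1)/\kappa_k$. By induction, these moments are finite and $\E[I^{-k-1}]=(\kappa_k/k)\,\E[I^{-k}]$. The formula follows, because \eqref{e:gamma} holds for any measurable $g\ge0$ and yields $\ip{\gamma_t}{h_{\omega_+-k\alpha}}=t^k\,\E[I^{-k-1}]$.

Finally, $y^q-1+q(1-y)\le q^2(1-y)^2/2$ and $(1-y)^q\le(1-y)^2$ for $q\ge2$, so $\kappa_k\le Ck^2$ for some constant $C$. The $k$th term of either moment sequence is therefore at most
\[
 \sum_{\ell=0}^k\Bigl(\frac{k!}{(k-\ell)!}\Bigr)^2\frac{(Ct)^\ell}{\ell!}
 \le k!\sum_{\ell=0}^k\binom k\ell(Ct)^\ell=k!\,(1+Ct)^k.
\]
If a measure $\nu$ has one of these sequences of moments, the image of $h_{\omega_+}\nu$ under $x\mapsto x^{-\alpha}$ is thus a probability measure whose moment generating function is finite near $0$. Such a measure is determined by its integer moments, and it determines $\nu$.
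\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} Alzaid, A. A., Rao, C. R. and Shanbhag, D. N. (1987). Solution of the integrated Cauchy functional equation on a half line using exchangeability. \emph{Sankhy\=a A} \textbf{49}, 189--194.

\bibitem{BeLP} Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.

\bibitem{BeOU} Bertoin, J. (2017). Ergodic aspects of some Ornstein--Uhlenbeck type processes related to L\'evy processes. arXiv:1706.08421.

\bibitem{BW} Bertoin, J. and Watson, A. R. (2016). Probabilistic aspects of critical growth-fragmentation equations. \emph{Adv. Appl. Prob.} \textbf{48}(A), 37--61. arXiv:1506.09187.

\bibitem{BYe} Bertoin, J. and Yor, M. (2002). The entrance laws of self-similar Markov processes and exponential functionals of L\'evy processes. \emph{Potential Anal.} \textbf{17}, 389--400.

\bibitem{BYm} Bertoin, J. and Yor, M. (2002). On the entire moments of self-similar Markov processes and exponential functionals of L\'evy processes. \emph{Ann. Fac. Sci. Toulouse Math.} (6) \textbf{11}, 33--45.

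\bibitem{CPY} Carmona, P., Petit, F. and Yor, M. (1997). On the distribution and asymptotic results for exponential functionals of L\'evy processes. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, Madrid.

\bibitem{CLP} Chaumont, L., Le\.zaj, \L. and Palmowski, Z. (2026). Moments of positive self-similar Markov processes. arXiv:2611.36691.

\bibitem{DE} Doumic, M. and Escobedo, M. (2016). Time asymptotics for a critical case in fragmentation and growth-fragmentation equations. \emph{Kinet. Relat. Models} \textbf{9}, 251--297.

\bibitem{EK} Ethier, S. N. and Kurtz, T. G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{GQSV} Gonz\'alvez, I., Quir\'os, F., Soria, F. and Vondra\v{c}ek, Z. (2025). On the nonlocal heat equation for certain L\'evy operators and the uniqueness of positive solutions. arXiv:2504.04246.

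\bibitem{GK} Grzywny, T. and Kwa\'snicki, M. (2023). Liouville's theorems for L\'evy operators. arXiv:2301.08540.

\bibitem{Haas} Haas, B. (2003). Loss of mass in deterministic and random fragmentations. \emph{Stochastic Process. Appl.} \textbf{106}, 245--277.

\bibitem{KT} Kor\'anyi, A. and Taylor, J. C. (1985). Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces. \emph{Proc. Amer. Math. Soc.} \textbf{94}, 273--278.

\bibitem{Lamp} Lamperti, J. (1972). Semi-stable Markov processes. I. \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.} \textbf{22}, 205--225.

\bibitem{Riv} Rivero, V. (2015). Entrance laws for positive self-similar Markov processes. arXiv:1507.05229.

\bibitem{Sato} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\bibitem{Wid} Widder, D. V. (1944). Positive temperatures on an infinite rod. \emph{Trans. Amer. Math. Soc.} \textbf{55}, 85--95.

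\end{thebibliography}

\end{document}
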